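\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace,hyperref}

\newcommand{\skc}{\textsc{Steiner $k$-cut}\xspace}
\newcommand{\mkc}{\textsc{Min $k$-cut}\xspace}
\newcommand{\mwc}{\textsc{Multiway cut}\xspace}
\newcommand{\rqc}{\textsc{Requirement cut}\xspace}
\newcommand{\hkc}{\textsc{Hypergraph $k$-cut}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
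\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Fixed Parameter Approximation for Steiner $k$-cut\\ at the Multiway Cut Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \skc, we are given an edge-weighted graph, a set of terminals and an integer $k$, and we seek a lightest set of edges whose removal leaves terminals in at least $k$ components. The problem contains both \mkc and \mwc. The best approximation ratio previously known in time $f(k)n^{O(1)}$ is $2-2/k$. We give a $(1.2787+\epsilon)$-approximation in time $2^{(k/\epsilon)^{O(1)}}n^{O(1)}$. More generally, we match within a factor $1+\epsilon$ every rounding algorithm for the C\u{a}linescu--Karloff--Rabani relaxation of \mwc. Under the Unique Games Conjecture, it follows that the integrality gap of this relaxation is the exact threshold for approximating the optimum value of \skc in fixed-parameter time.

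The same results hold for \rqc parameterized by the total requirement. We also obtain a parameterized approximation scheme for minimum $k$-cut in hypergraphs of bounded rank. Our algorithm builds on the tree-guided dynamic programs of Lokshtanov, Saurabh, and Surianarayanan \cite{LSS} and of Chandrasekaran and Wang \cite{CW}. We replace their edge sampling, which fails in the presence of non-terminals, by a bound on the number of terminal sets that can interact with a given cut.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many partitioning problems ask us to decide both which vertices to separate and how to separate them. We study a basic problem of this kind. Given a graph $G=(V,E)$ with weights $w:E\to\mathbb{Q}_{\ge0}$, a set $T\subseteq V$ of terminals and an integer $k$ with $2\le k\le |T|$, the task is to delete edges of minimum total weight so that at least $k$ components contain a terminal. This is the \skc problem. We write $\OPT$ for the optimum value and $n$ for the size of the input.

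\medskip
\noindent\emph{Motivations.}
The case $T=V$ is \mkc and the case $|T|=k$ is \mwc. These two cases are hard for different reasons. \mkc is polynomial-time solvable for fixed $k$, but W[1]-hard when parameterized by $k$ \cite{DEFPR}. \mwc offers no choice of terminals, but is APX-hard already for $k=3$ \cite{DJPSY}. Each admits a ratio well below $2$ in time $f(k)n^{O(1)}$, by unrelated methods. \skc tests whether the two difficulties can be overcome together.

\medskip
\noindent\emph{\mkc and prior works.}
\mkc has a polynomial-time $2$-approximation \cite{SV95}, and no smaller constant is possible under the Small Set Expansion Hypothesis \cite{Ma18}. Gupta, Lee, and Li \cite{GLL18a} were the first to go below $2$ in time $f(k)n^{O(1)}$. After further improvements \cite{GLL18b,KL20}, Lokshtanov, Saurabh, and Surianarayanan \cite{LSS} reached the ratio $1+\epsilon$ in time $(k/\epsilon)^{O(k)}n^{O(1)}$. Chandrasekaran and Wang \cite{CW} extended this approach to the min-max and $\ell_p$-norm objectives. Li and Vaughn \cite{LV} recently made the dependence on the size of the graph near-linear for unweighted multigraphs. In all of these works, every vertex is a terminal.

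\medskip
\noindent\emph{The fixed-terminal variant.}
The best algorithms for \mwc round the linear relaxation of C\u{a}linescu, Karloff, and Rabani \cite{CKR}, which we call the CKR relaxation. Let $\alpha_k$ be its integrality gap on instances with at most $k$ terminals. Manokaran, Naor, Raghavendra, and Schwartz \cite{MNRS} showed that, under the Unique Games Conjecture, the optimum value is NP-hard to approximate within $\alpha_k-\epsilon$ for all fixed $k\ge3$ and $\epsilon>0$. Brakensiek, Huang, Potechin, and Zwick \cite{BHPZ} gave a rounding with ratio $1.2787$ for every $k$. Chakarov and Makarychev \cite{CM} showed that $\sup_k\alpha_k\ge1.2325$.

\medskip
\noindent\emph{\skc and its generalizations.}
\skc has a polynomial-time $(2-2/k)$-approximation; see Chekuri, Guha, and Naor \cite{CGN}. It is fixed-parameter tractable in the \emph{number of deleted edges} \cite{CCHPP,CKLPPSW}, but that number is not bounded in terms of $k$.

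In \rqc \cite{NR}, the input has groups $T_1,\ldots,T_q\subseteq V$ and requirements $2\le k_i\le|T_i|$, and each $T_i$ must meet at least $k_i$ components after the deletion. We call $k:=\sum_ik_i$ the total requirement. The case $q=1$ is \skc, and the case $k_1=\cdots=k_q=2$ is \textsc{Steiner multicut} \cite{KPRT}. The ratio known in polynomial time is $O(\log n\log q)$ \cite{GNR}.

In \hkc, we delete hyperedges so as to leave at least $k$ components. It is polynomial-time solvable for fixed $k$ \cite{Fuk,CC}. When the rank (the largest size of a hyperedge) is unbounded, approximating it is at least as hard as approximating densest $k$-subgraph, up to a polynomial loss in the ratio \cite{CL}.

\medskip
\noindent\emph{\skc for fixed $k$.}
One can try every choice of $k$ terminals and approximate the resulting instance of \mwc. B\'erczi, Kir\'aly, and Szabo \cite{BKS} use such enumeration for several related problems. It achieves the ratio of \mwc, but takes time $n^{\Theta(k)}$. This leaves the question of whether the same ratio can be achieved in time $f(k)n^{O(1)}$. To our knowledge, no constant below $2$ was known for \skc in this time, and no constant at all for \rqc.

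\subsection{Results}\label{sec:results}

We answer this question affirmatively, up to a factor $1+\epsilon$. An \emph{$\alpha$-rounding for $k$ terminals} is a polynomial-time algorithm that takes a CKR solution of cost $Z$ for an instance with at most $k$ terminals and returns a multiway cut of expected weight at most $\alpha Z$.

\begin{theorem}\label{thm:main}
Given an $\alpha$-rounding for $k$ terminals, an instance of \rqc with total requirement $k$, and $\epsilon\in(0,1)$, one can find a solution of expected weight at most $\alpha(1+\epsilon)\OPT$ in time $2^{(k/\epsilon)^{O(1)}}n^{O(1)}$. In particular, \skc and \rqc have randomized $(1.2787+\epsilon)$-approximations with this run-time.
\end{theorem}

No rounding algorithm is needed to approximate the optimum value. For that task we determine the threshold exactly.

\begin{theorem}\label{thm:threshold}
For \skc, and for \rqc with total requirement $k$, one can compute in time $2^{(k/\epsilon)^{O(1)}}n^{O(1)}$ a number $Z$ with $Z\le\OPT\le(\alpha_k+\epsilon)Z$. Under the Unique Games Conjecture, the same task with $\alpha_k-\epsilon$ in place of $\alpha_k+\epsilon$ is NP-hard for all fixed $k\ge3$ and $\epsilon>0$.
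\end{theorem}

The hardness statement is inherited from \cite{MNRS}; our contribution is the matching algorithm. The algorithm works in hypergraphs of bounded rank as well. If every vertex is a terminal, then there is nothing to round, and we get an approximation scheme.

\begin{theorem}\label{thm:hyper}
\hkc in hypergraphs of rank at most $r$ has a $(1+\epsilon)$-approximation that runs in time $2^{(kr/\epsilon)^{O(1)}}n^{O(1)}$.
\end{theorem}

\subsection{Outline of techniques}

We start from the idea behind \cite{CW}, which originates in \cite{LSS}. Tree packing \cite{Kar00,Th08} provides a spanning tree that an optimum partition crosses only $k^{O(1)}$ times. This tree guides a dynamic program (DP) over an unbreakable decomposition. Once edge sampling has made the optimum logarithmic, the tree leaves about $(\log n)^{k^{O(1)}}$ states per node, which fixed-parameter time can afford. As Chandrasekaran and Wang stress, the tables need not be exact. They only have to describe genuine solutions and keep track of one good solution.

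Sampling fails when there are non-terminals. For example, if two terminals are joined by many long paths of tiny weight, then sampling destroys almost all of these paths. Without sampling, a light cut can have very many edges, and a tree on the terminals does not tell us how a solution treats them.

We therefore store only labels of terminals, and let the CKR relaxation place all other vertices. We flatten the guiding tree into a path through the terminals, called the \emph{thread}. A good solution changes its label at most $h=(k/\epsilon)^{O(1)}$ times along the thread. The obstacle is that the value of a labeling is now the optimum of a linear program and is no longer a sum of local terms. Two lemmas overcome this. Lemma \ref{lem:exchange} says that two solutions can trade pieces at little cost unless the region where they disagree carries a substantial flow. Lemma \ref{lem:spread} says that regions of bounded perimeter cannot carry such flows from one light cut to many nearly disjoint sets of terminals.

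We use the two lemmas twice. First, they let us prune any list of labelings of a cluster to polylogarithmic size. Second, in a cluster with many children, they split a solution into pieces that can be enumerated and optimized almost independently. Each use loses a little in the objective. We arrange the DP so that a solution incurs this loss only $O(h)$ times, whatever the depth of the decomposition.

Several ingredients have precedents. Deriving an unbreakable decomposition from a tree cut sparsifier is due to Li and Vaughn \cite{LV}. The deletion of light cuts and the rounding of weights follow \cite{LSS,CW}. Pruning is an approximate form of the method of representative families \cite{Mon}. Lemma \ref{lem:spread} plays the role that bounds on important separators \cite{Marx} play for cuts with few edges, and its proof integrates over level sets in the manner of region growing \cite{GVY}.

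\paragraph{Organization.}
Section \ref{sec:tools} develops the tools. Section \ref{sec:DP} gives the DP for instances that come with a thread, and Section \ref{sec:reduction} reduces general instances to these. Section \ref{sec:proofs} derives the three theorems, and Section \ref{sec:conclusion} lists open questions.

\section{Tools for the fixed-parameter algorithm}\label{sec:tools}

We treat all three problems at once. An \emph{instance} is an instance of \rqc on a hypergraph $G=(V,E)$ whose edges have between $2$ and $r$ vertices. Put $T:=\bigcup_iT_i$ and $\rho:=\binom r2$. For distinct vertices $u,v$, let $\omega(uv)$ be the total weight of the edges containing both. For $U\subseteq V$, let
\[
b(U):=\sum_{u\in U,\ v\in V\setminus U}\omega(uv).
\]
For graphs, $\rho=1$ and $b$ is the usual cut function.

Let $\Delta$ be the simplex of probability vectors indexed by $[k]$. Its corners are denoted $\one_1,\ldots,\one_k$, and we give it the metric $d(p,p'):=\frac12\|p-p'\|_1=1-\sum_a\min\{p_a,p'_a\}$.

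\begin{definition}
A \emph{labeling} of $X\subseteq T$ is a map $x:X\to[k]$. An \emph{embedding} of $U\subseteq V$ is a map $y:U\to\Delta$ that sends each terminal of $U$ to a corner. It induces a labeling of $T\cap U$. For non-empty $X\subseteq U$, put $c_X(y):=1-\sum_a\min_{v\in X}y_a(v)$, and put $c_\emptyset(y):=0$. Define
\[
\cost_U(y):=\sum_{e\in E}w(e)\,c_{e\cap U}(y),\qquad \cost(y):=\cost_V(y).
\]
A labeling of $T$, or an embedding of $V$, is \emph{feasible} if each $T_i$ receives at least $k_i$ distinct labels. We write $\LP$ for the minimum cost of a feasible embedding.
\end{definition}

For a labeling $x$ of $T\cap U$, let $F_U(x)$ be the minimum of $\cost_U(y)$ over the embeddings $y$ of $U$ that induce $x$. This is a linear program. For graphs, $F_V(x)$ is the CKR relaxation of the instance in which equally labeled terminals are merged.

\begin{observation}\label{obs:relax}
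Some feasible embedding sends every vertex to a corner and has cost at most $\OPT$. In particular, $\LP\le\OPT$.
\end{observation}
\begin{proof}
Delete an optimum solution and select, for each $i$, some $k_i$ components that meet $T_i$. At most $k$ components are selected. Give them distinct labels and give all other components label $1$. Only deleted edges contribute to the cost.
\end{proof}

We need three properties of the cost.

\begin{lemma}\label{lem:cost}
Let $y,y'$ be embeddings of $U$.
\begin{enumerate}[(i)]
\item $\sum_{\{u,v\}\subseteq U}\omega(uv)\,d(y(u),y(v))\le\rho\,\cost_U(y)$.
\item $|c_X(y)-c_X(y')|\le\sum_{v\in X}d(y(v),y'(v))$ for all $X\subseteq U$.
\item For every label $a$, there is an embedding $z$ of $U$ with $\cost_U(z)\le\cost_U(y)+\cost_U(y')$ in which each terminal has its label from $y$ if that label is not $a$, and its label from $y'$ otherwise.
\end{enumerate}
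\end{lemma}
\begin{proof}
For (i), note that $d(y(u),y(v))\le c_{e\cap U}(y)$ for $u,v\in e\cap U$, and that an edge contains at most $\rho$ pairs.

For (ii), move one vertex at a time. Moving a vertex from $p$ to $p'$ raises the sum of the minima by at most $\sum_a\max\{p'_a-p_a,0\}=d(p,p')$, and by symmetry lowers it by at most as much.

For (iii), set $z_a(v):=y_a(v)y'_a(v)$ and $z_\ell(v):=y_\ell(v)+y_a(v)y'_\ell(v)$ for $\ell\ne a$. This is an embedding with the stated labels. Let $m_\ell$ and $m'_\ell$ be the minima of $y_\ell$ and $y'_\ell$ on a non-empty set $X$. Then
\[
1-c_X(z)\ge\sum_{\ell\ne a}m_\ell+m_a\sum_\ell m'_\ell=1-c_X(y)-m_a\,c_X(y'),
\]
so $c_X(z)\le c_X(y)+c_X(y')$.
\end{proof}

Next we describe the path that guides the DP.

\begin{definition}
Let $h\ge\max\{k,\rho,4\}$ be an integer. An instance is \emph{$h$-threaded} if it is connected, its weights are positive and written in unary over a common denominator, and it comes with an ordering $t_1,\ldots,t_{|T|}$ of $T$ such that each $\{t_i,t_{i+1}\}$ is an edge of weight $2/h$. These edges form the \emph{thread}.
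\end{definition}

Until the end of Section \ref{sec:DP}, we fix an $h$-threaded instance and use the following terms.
\begin{itemize}
\item A \emph{switch} of an embedding is a thread edge whose ends have different labels.
\item An embedding of $V$ is \emph{cheap} if its cost is at most $2$. It then has at most $h$ switches.
\item A labeling of $X\subseteq T$ is \emph{simple} if its label changes at most $h$ times when $X$ is read in thread order. A cheap embedding induces a simple labeling on every $X\subseteq T$.
\item A \emph{run} of $X\subseteq T$ is a maximal subset of $X$ of the form $\{t_i,t_{i+1},\ldots,t_j\}$.
\end{itemize}
A simple labeling is described by at most $h+1$ pairs, each consisting of a starting position and a label. This gives the following bound.

\begin{observation}\label{obs:count}
Suppose that $X\subseteq T$ is divided into at most $s$ blocks, each consecutive in the order of $X$. Then at most $(ks)^{h+1}$ simple labelings of $X$ are constant on every block, and they can be listed in time $(ks)^{h+1}n^{O(1)}$.
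\end{observation}

Our decomposition comes from the polynomial-time construction of R\"acke's trees \cite{Rac}. We state it for the graph with weights $\omega$, and in terms of cuts; this form follows from the flow form by the max-flow min-cut theorem.

\begin{lemma}[\cite{HHR}]\label{lem:racke}
There is an integer $\beta=O(\log^2n\log\log n)$ for which the following tree can be computed in polynomial time. Its nodes are subsets of $V$, its root is $V$, its leaves are the singletons, and the children of each other node partition that node. If the edge above each node $U$ has capacity $b(U)$, then for every $S\subseteq V$, some set of tree edges of total capacity at most $\beta\,b(S)$ separates the leaves in $S$ from the remaining leaves.
\end{lemma}

We fix the parameters
\[
\theta:=\frac1{8h^4},\qquad \Lambda:=4\rho,\qquad B:=\beta\Lambda,\qquad \Gamma:=\frac B\theta\cdot3^{1+\Lambda/\theta}.
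\]
Call a quantity \emph{small} if it is at most $(\log_2n)^{h^{O(1)}}$, where we assume $n\ge4$. The integers $B$ and $\Gamma$ are small. Since $(\ln n)^p\le p!\,n$, every small quantity is at most $2^{h^{O(1)}}n$.

\begin{lemma}\label{lem:clusters}
In polynomial time, one can compute a rooted tree of subsets of $V$, called \emph{clusters}, with root $V$ and with the singletons as leaves, such that every non-singleton cluster $W$ is partitioned by its children and satisfies the following.
\begin{enumerate}[(i)]
\item $b(W)\le B$.
\item For every cheap embedding, there is a label $a$ such that at most $Bh$ children of $W$ contain a terminal whose label is not $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the tree of Lemma \ref{lem:racke} and suppress nodes with one child. The clusters are the singletons and the nodes $U$ with $b(U)\le B$, ordered by inclusion. Then (i) holds.

Let $y$ be cheap. For each label $\ell$, averaging over $\tau\in(0,1)$ gives a set $S_\ell=\{v:y_\ell(v)>\tau\}$ with $b(S_\ell)\le\sum_{\{u,v\}}\omega(uv)|y_\ell(u)-y_\ell(v)|$. The terminals in $S_\ell$ are exactly those with label $\ell$. By Lemma \ref{lem:cost}(i), $\sum_\ell b(S_\ell)\le2\rho\,\cost(y)\le\Lambda$. Hence, in the tree of Lemma \ref{lem:racke}, some edge set $R$ of capacity at most $B$ separates every two terminals with different labels. Let $a$ be the label of the terminals that lie in the same component as the node $W$ after $R$ is removed. If there are none, choose $a$ arbitrarily.

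If one child of $W$ contains all of $T$, then (ii) is immediate. Otherwise, let $W'$ be a child cluster containing a terminal $t$ whose label is not $a$. The tree path from $W$ to $t$ contains an edge of $R$, say the edge above $U$. Since $b(U)\le B$, the node $U$ is a cluster, so $U\subseteq W'$. It contains $t$ but not all of $T$, so a thread edge leaves it and $b(U)\ge2/h$. Distinct children give distinct edges of $R$. Thus there are at most $Bh/2$ such children.
\end{proof}

The remaining tools measure how strongly a set of terminals interacts with its surroundings. The function $g$ below should be thought of as the pointwise distance between two cheap embeddings.

\begin{definition}
For $g:V\to[0,1]$ and $S,U\subseteq V$, let
\[
\var_U(g):=\sum_{\{u,v\}\subseteq U}\omega(uv)|g(u)-g(v)|,\qquad
\capa_g(S):=\sum_{u\in S,\ v\in V\setminus S}\omega(uv)\min\{g(u),g(v)\}.
\]
We call $g$ a \emph{profile on $U$} if $g=1$ on $V\setminus U$ and $\var_U(g)\le\Lambda$. For disjoint $P,Q\subseteq U$, such a profile \emph{ties $P$ to $Q$} if $g=1$ on $Q$ and $\capa_g(S)\ge\theta$ whenever $P\subseteq S\subseteq U\setminus Q$. We allow $Q=\emptyset$.
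\end{definition}

The cut condition holds exactly when a flow of value $\theta$ can be sent from $P$ to $Q\cup(V\setminus U)$ using at most $\omega(uv)\min\{g(u),g(v)\}$ on each pair $uv$. This is a system of linear inequalities in $g$ and the flow. The bound on $\var_U(g)$ becomes linear after adding one variable per pair. Hence we have the following.

\begin{observation}\label{obs:test}
Given $U,P,Q$ and linear constraints on $g$, one can decide in polynomial time whether some profile on $U$ satisfies the constraints and ties $P$ to $Q$.
\end{observation}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $S\subseteq U\subseteq V$, let $y$ be an embedding of $V$, and let $y'$ be an embedding of $U$. Let $g:V\to[0,1]$ satisfy $g(v)\ge d(y(v),y'(v))$ on $U$ and $g=1$ on $V\setminus U$. Let $z$ equal $y'$ on $S$ and $y$ on $V\setminus S$, and let $z'$ equal $y$ on $S$ and $y'$ on $U\setminus S$. Then
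\[
\cost(z)+\cost_U(z')\le\cost(y)+\cost_U(y')+2\,\capa_g(S).
\]
\end{lemma}
\begin{proof}
For an edge $e$, let $\delta_e:=c_e(z)+c_{e\cap U}(z')-c_e(y)-c_{e\cap U}(y')$. It suffices to show that
\begin{equation}\label{eq:edge}
\delta_e\le2\sum_{u\in e\cap S}\ \sum_{v\in e\setminus S}\min\{g(u),g(v)\}.
\end{equation}
Comparing $z$ with $y$ and $z'$ with $y'$ by Lemma \ref{lem:cost}(ii) gives $\delta_e\le2\sum_{u\in e\cap S}g(u)$. If $e\not\subseteq U$, then some $v\in e\setminus S$ has $g(v)=1$, and \eqref{eq:edge} follows. If $e\subseteq U$, then comparing $z$ with $y'$ and $z'$ with $y$ also gives $\delta_e\le2\sum_{v\in e\setminus S}g(v)$. The minimum of two non-negative numbers is subadditive in each argument, so the smaller of these two bounds is at most the right side of \eqref{eq:edge}.
\end{proof}

\begin{lemma}[Spreading]\label{lem:spread}
Let $b(U)\le B$, $Q\subseteq U$ and $s\ge1$. For each $j\in[s]$, let $g_j$ be a profile on $U$ that ties a set $P_j$ to $Q$. Then $\bar g:=\frac1s\sum_jg_j$ exceeds $1/\Gamma$ at some vertex of $\bigcup_jP_j$.
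\end{lemma}
\begin{proof}
Suppose not. For $\tau\in[0,1]$, let $S_\tau:=\{u\in U:\bar g(u)\le\tau\}$, and let $\phi(\tau)$ be the $\omega$-weight between $S_\tau$ and $U\setminus S_\tau$. By convexity of $\var_U$,
\[
\int_0^1\phi(\tau)\,d\tau=\var_U(\bar g)\le\Lambda.
\]
Let $1/\Gamma\le\tau\le\theta/B$. Then $S_\tau$ contains every $P_j$. It avoids $Q$, because $\bar g=1$ on $Q$ and $\tau<1$. Therefore
\[
\theta\le\frac1s\sum_j\capa_{g_j}(S_\tau)\le\sum_{u\in S_\tau,\ v\notin S_\tau}\omega(uv)\,\bar g(u)\le\tau\,(\phi(\tau)+B).
\]
Integrating $\phi(\tau)\ge\theta/\tau-B$ over this range of $\tau$ gives
\[
\Lambda\ge\theta\ln\frac{\Gamma\theta}B-\theta=(\theta+\Lambda)\ln3-\theta>\Lambda,
\]
a contradiction.
\end{proof}

\section{Fixed-parameter algorithm for threaded instances}\label{sec:DP}

This section proves the following theorem, which is the main component of all our results.

\begin{theorem}\label{thm:DP}
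There is an algorithm that takes an $h$-threaded instance, runs in time $2^{h^{O(1)}}n^{O(1)}$, and either returns a feasible embedding or reports failure. If $\LP\le2-1/h$, then it returns a feasible embedding of cost at most $\LP+1/h$.
\end{theorem}

In Section \ref{sec:subproblems}, we define the tables and prove the theorem from two lemmas. These lemmas are proved in Sections \ref{sec:prune} and \ref{sec:generate}.

\subsection{Subproblems of the DP}\label{sec:subproblems}

A table for a cluster $U$ is a family of simple labelings of $T\cap U$. It need not contain the labeling of a given solution, provided that it contains a substitute.

\begin{definition}
A family $\cL$ of labelings of $T\cap U$ \emph{captures} a feasible embedding $y$ \emph{with loss $\xi$} if there is a feasible embedding $z$ such that
\begin{enumerate}[(i)]
\item $\cost(z)\le\cost(y)+\xi$,
\item $z$ and $y$ give the same labels to $T\setminus U$, and
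\item the labeling that $z$ induces on $T\cap U$ belongs to $\cL$.
\end{enumerate}
\end{definition}

Let $M:=2^{k^2+1}(4kh\Gamma)^{h+1}$, which is small. The first lemma keeps every table within this size.

\begin{lemma}\label{lem:prune}
Given a non-singleton cluster $U$ and a family $\cX$ of simple labelings of $T\cap U$, one can compute in time $(|\cX|+n)^{O(1)}$ a subfamily of size at most $M$ that captures, with loss $2\theta$, every cheap feasible embedding whose labeling of $T\cap U$ lies in $\cX$.
\end{lemma}

The second lemma handles a cluster whose children may be numerous.

\begin{lemma}\label{lem:generate}
Let $W$ be a non-singleton cluster, let $T\cap W$ be partitioned into \emph{segments} of the form $\{t_i,t_{i+1},\ldots,t_j\}$, and let $L$ be a small positive integer. In time $2^{h^{O(1)}}n^{O(1)}$, one can compute a small family of simple labelings of $T\cap W$ that captures, with loss $2h^2\theta$, every feasible embedding $y$ such that
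\begin{enumerate}[(i)]
\item $\cost(y)\le2-2h^2\theta$,
\item $y$ is constant on each segment, and
\item all but at most $L$ segments have the same label under $y$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:DP}]
Let $\kappa:=4h^2\theta=1/(2h^2)$. Put $\xi_0:=0$ and $\xi_j:=(2j-1)\kappa$ for $1\le j\le h$, so that $\xi_j\le1/h$. A switch is \emph{inside} $U$ if both its ends are in $U$. For every cluster $U$ and $0\le j\le h$, we compute a table $\cL_j(U)$ of size at most $M$ with the following property.
\begin{quote}
$(*)$ The table $\cL_j(U)$ captures with loss $\xi_j$ every feasible embedding of cost at most $2-\xi_j$ that has exactly $j$ switches inside $U$.
\end{quote}

\paragraph{Notations.}
Let $X$ be a cluster, or the difference of two non-singleton clusters. Let $\cR(X)$ be the family of simple labelings of $T\cap X$ that are constant on each run of $T\cap X$. By Lemma \ref{lem:clusters}(i), at most $Bh/2$ thread edges leave a non-singleton cluster. Hence $T\cap X$ has at most $2Bh$ runs, and $|\cR(X)|\le M$ by Observation \ref{obs:count}.

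\paragraph{Algorithm.}
Set $\cL_0(U):=\cR(U)$ for every cluster $U$. For a singleton $U$ and $j\ge1$, set $\cL_j(U):=\emptyset$. Property $(*)$ is immediate in these cases. Then do the following for $j=1,\ldots,h$.
\begin{enumerate}
\item For each non-singleton cluster $W$, partition $T\cap W$ into segments as follows. Terminals $t_i$ and $t_{i+1}$ share a segment exactly when they lie in the same child $W'$ of $W$ and every labeling in $\cL_0(W')\cup\cdots\cup\cL_{j-1}(W')$ gives them equal labels. Each child then contains at most $2Bh+h^2M$ segments. Let $\cB_j(W)$ be the output of Lemma \ref{lem:generate} with $L:=Bh(2Bh+h^2M)$.
\item For each non-singleton cluster $U$, let $\cX$ consist of all simple labelings $x\cup x'$, where $W\subseteq U$ is a non-singleton cluster, $x\in\cB_j(W)$ and $x'\in\cR(U\setminus W)$. Let $\cL_j(U)$ be the output of Lemma \ref{lem:prune} on $\cX$.
\end{enumerate}
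Finally, among the feasible labelings $x\in\bigcup_j\cL_j(V)$, choose one that minimizes $F_V(x)$, and return an embedding attaining this value. If there is no such labeling, report failure.

\paragraph{Run-time.}
There are at most $2n$ clusters. The numbers $M$ and $L$ are small and do not depend on $j$. Each family $\cX$ has size at most $n$ times a small number. The total time is therefore $2^{h^{O(1)}}n^{O(1)}$.

\paragraph{Correctness.}
We prove $(*)$ by induction on $j$. Let $j\ge1$, and let $y$ be a feasible embedding of cost at most $2-\xi_j$ with exactly $j$ switches inside $U$. Let $W\subseteq U$ be the smallest cluster that has all these switches inside it. Then $W$ is not a singleton. If $j(W')$ denotes the number of switches inside a child $W'$ of $W$, then $j(W')<j$ and $\sum_{W'}j(W')\le j$. It follows that
\[
\sum_{W'}\xi_{j(W')}\le(2j-2)\kappa.
\]
Indeed, the sum is at most $\xi_{j-1}$ if at most one $j(W')$ is positive, and otherwise at least two terms contribute a $-\kappa$.

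Apply $(*)$ to the children of $W$ one after another, each time replacing the current embedding by its substitute. A replacement changes no label outside the child concerned, so the numbers of switches inside the other children stay the same. By the displayed bound, the cost just before $W'$ is treated is at most $2-\xi_{j(W')}$, as $(*)$ requires. We obtain a feasible embedding $y'$ with
\[
\cost(y')\le\cost(y)+(2j-2)\kappa\le2-\kappa.
\]
On each child $W'$, its labeling lies in $\cL_{j(W')}(W')$, so $y'$ is constant on segments. By Lemma \ref{lem:clusters}(ii), all but at most $L$ segments have the same label.

Lemma \ref{lem:generate} now gives a cheap feasible embedding $y''$ with $\cost(y'')\le\cost(y')+2h^2\theta$ whose labeling of $T\cap W$ lies in $\cB_j(W)$. Outside $W$, it has the labels of $y$. Since $y$ has no switch inside $U\setminus W$, the labeling of $T\cap(U\setminus W)$ lies in $\cR(U\setminus W)$. The labeling of $T\cap U$ is simple because $y''$ is cheap, so it lies in $\cX$. By Lemma \ref{lem:prune}, $\cL_j(U)$ captures $y''$ with loss $2\theta$. The total loss is at most $(2j-2)\kappa+2h^2\theta+2\theta\le\xi_j$, which proves $(*)$.

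If $\LP\le2-1/h$, then an optimum embedding has $j\le h$ switches and cost at most $2-\xi_j$. Applying $(*)$ with $U=V$ completes the proof.
\end{proof}

\subsection{Pruning a table and proof of Lemma \ref{lem:prune}}\label{sec:prune}

\paragraph{Notations.}
The \emph{signature} of $x\in\cX$ is the tuple of label sets $(x(T_i\cap U))_{i\in[q]}$. There are at most $2^{k^2}$ signatures. For $x,x'\in\cX$, let $P(x,x')$ be the set of terminals on which they differ. Call $x$ and $x'$ \emph{far} if some profile on $U$ vanishes on $(T\cap U)\setminus P(x,x')$ and ties $P(x,x')$ to $\emptyset$.

\paragraph{Algorithm.}
Scan $\cX$ in non-decreasing order of $F_U$. Keep a labeling if it is far from every previously kept labeling with the same signature. By Observation \ref{obs:test}, this takes time $(|\cX|+n)^{O(1)}$. The next two claims prove the lemma.

\begin{claim}
The kept family captures with loss $2\theta$ every cheap feasible embedding $y$ whose labeling $x$ of $T\cap U$ lies in $\cX$.
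\end{claim}
\begin{proof}
We may assume that $x$ was not kept. Then some kept $x'$ has the same signature, satisfies $F_U(x')\le F_U(x)\le\cost_U(y)\le2$, and is not far from $x$. Let $y'$ be an embedding of $U$ that attains $F_U(x')$. Put $g(v):=d(y(v),y'(v))$ on $U$ and $g:=1$ elsewhere. By the triangle inequality and Lemma \ref{lem:cost}(i),
\[
\var_U(g)\le\rho\,(\cost_U(y)+\cost_U(y'))\le\Lambda.
\]
Thus $g$ is a profile on $U$, and it vanishes on the terminals where $x$ and $x'$ agree. Since they are not far, some set $S$ with $P(x,x')\subseteq S\subseteq U$ has $\capa_g(S)<\theta$.

Take $z$ and $z'$ from Lemma \ref{lem:exchange}. On $T\cap U$, the embedding $z$ induces $x'$ and the embedding $z'$ induces $x$. Hence $\cost_U(z')\ge F_U(x)\ge\cost_U(y')$, and the lemma gives $\cost(z)\le\cost(y)+2\theta$. Finally, $z$ agrees with $y$ outside $U$, and it is feasible because $x$ and $x'$ have the same signature.
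\end{proof}

\begin{claim}
Fewer than $2(4kh\Gamma)^{h+1}$ labelings of each signature are kept.
\end{claim}
\begin{proof}
Suppose that $K\ge2(4kh\Gamma)^{h+1}$ kept labelings share a signature. They are pairwise far. Together they make at most $hK$ label changes at the gaps between successive elements of $T\cap U$. Scan these gaps in order. Place a break at a gap whenever the number of changes since the previous break, including those at this gap, exceeds $K/(4\Gamma)$. There are fewer than $4h\Gamma$ breaks, so they divide $T\cap U$ into at most $4h\Gamma$ blocks. On each block, at most $K/(4\Gamma)$ of the labelings are non-constant.

Define the \emph{type} of a labeling to be its restriction to the first terminals of the blocks. By Observation \ref{obs:count}, there are at most $(4kh\Gamma)^{h+1}\le K/2$ types. We can therefore form $s\ge K/4$ disjoint pairs of labelings such that the two members of each pair have the same type. If the members of a pair differ at a terminal, then one of them is non-constant on its block. So every terminal lies in $P(x,x')$ for at most $K/(4\Gamma)$ of the pairs.

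For each pair, take a profile showing that it is far. At every terminal of $U$, the average of these $s$ profiles is at most $K/(4\Gamma s)\le1/\Gamma$. This contradicts Lemma \ref{lem:spread} with $Q=\emptyset$.
\end{proof}

\subsection{Generating labelings and proof of Lemma \ref{lem:generate}}\label{sec:generate}

Fix a label $a$. We construct a family for the embeddings in which all but at most $L$ segments have label $a$. The union of these families over $a\in[k]$ proves the lemma.

\paragraph{Notations.}
Call a profile on $W$ \emph{light} if it is constant on each segment and these constants sum to at most $L$. If $Q$ is a segment or $Q=\emptyset$, let $\cN(Q)$ be the set of segments $P\ne Q$ that some light profile ties to $Q$. These sets can be computed by Observation \ref{obs:test}.

\begin{claim}\label{claim:degree}
$|\cN(Q)|<4L\Gamma$.
\end{claim}
\begin{proof}
Let $s:=|\cN(Q)|\ge1$, and choose a witnessing profile $g_P$ for each $P\in\cN(Q)$. The values of $\sum_Pg_P$ on the segments add up to at most $sL$. Hence this function is at most $2L$ on at least $s/2$ segments of $\cN(Q)$. Apply Lemma \ref{lem:spread} to these segments and their profiles. On each of these segments, the average of their profiles is at most $2L/(s/2)$. Thus $4L/s>1/\Gamma$.
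\end{proof}

The \emph{support} of a labeling that is constant on segments is the set of segments whose label is not $a$. An \emph{island} is a simple labeling of all of $T$ such that
\begin{enumerate}[(i)]
\item it equals $a$ outside $W$ and is constant on each segment, and
\item its support is non-empty and is contained in $\cN(Q)\cup\{Q\}$ for every $Q$ in the support.
\end{enumerate}
By Claim \ref{claim:degree}, the support of an island has at most $4L\Gamma$ segments. The segments of $\cN(Q)\cup\{Q\}$ and the stretches of thread around them form at most $8L\Gamma+1$ blocks. So, by Observation \ref{obs:count}, each segment $Q$ lies in the support of at most
\[
D:=\big(k(8L\Gamma+1)\big)^{h+1}
\]
islands. The \emph{signature} of an island $x$ is the tuple $(x(T_i)\setminus\{a\})_{i\in[q]}$. Put $L':=L+k+4hL\Gamma$.

\paragraph{Algorithm.}
List all islands. For each signature, keep the $DL'+1$ islands with the smallest values of $F_V$, or all of them if there are fewer. Let $\mathcal Z$ be the union of $\cN(\emptyset)$ and the supports of the kept islands. Output all simple labelings of $T\cap W$ that are constant on segments and have support in $\mathcal Z$.

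\paragraph{Run-time.}
There are at most $nD$ islands, and they can be listed segment by segment. The number $|\mathcal Z|$ is small. By Observation \ref{obs:count}, the output has size at most $(k(2|\mathcal Z|+1))^{h+1}$, which is small as well. The time bound follows.

\paragraph{Correctness.}
Let $y$ satisfy the conditions of the lemma with label $a$. We first detach some islands from $y$, and then attach kept islands in their place.

\begin{claim}\label{claim:detach}
There are islands $x^1,\ldots,x^p$ with $0\le p\le h$ and an embedding $y^*$ of $V$ such that the following hold.
\begin{enumerate}[(i)]
\item The islands have disjoint supports, and each agrees with the labels of $y$ on its support.
\item The labeling of $y^*$ is obtained from that of $y$ by resetting these supports to $a$, and its support lies in $\cN(\emptyset)$.
\item $\cost(y^*)+\sum_iF_V(x^i)\le\cost(y)+2h^2\theta$.
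\end{enumerate}
\end{claim}
\begin{proof}
Call a terminal \emph{marked} if it lies in $W$ and its label is not $a$. Put $g(v):=d(y(v),\one_a)$ on $W$ and $g:=1$ elsewhere. Then $g$ is $1$ on marked terminals and $0$ on the other terminals of $W$. By Lemma \ref{lem:cost}(i), $\var_W(g)\le2\rho$. So $g$ is a light profile.

Form a network with capacities $\omega(uv)\min\{g(u),g(v)\}$, and contract $V\setminus W$ into a vertex $o$. If $W=V$, add $o$ as an isolated vertex. The cut of a set $S\subseteq W$ has capacity $\capa_g(S)$. Call two vertices equivalent if no cut of capacity less than $\theta$ separates them. Let $C_0$ be the class of $o$, and let $C_1,\ldots,C_p$ be the other classes that contain a marked terminal.

Thread edges have weight $2/h\ge\theta$. Hence marked terminals that are adjacent on the thread are equivalent, and a marked terminal with a thread neighbor outside $W$ lies in $C_0$. It follows that, for $i\ge1$, the marked terminals of $C_i$ form a union of runs of the set of all terminals whose label is not $a$. Since $y$ has at most $h$ switches, this set has at most $h/2+1\le h$ runs. Thus $p\le h$.

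For $i\in[p]$, let $x^i$ agree with $y$ on the marked terminals of $C_i$ and equal $a$ on the rest of $T$. It is constant on segments. It is simple because it changes label only at switches of $y$. If $P\ne Q$ are in its support, then every $S$ with $P\subseteq S\subseteq W\setminus Q$ separates equivalent vertices, so $g$ ties $P$ to $Q$. Hence $x^i$ is an island, and (i) holds. In the same way, $g$ ties every marked segment of $C_0$ to $\emptyset$.

For every two of the classes $C_0,\ldots,C_p$, choose a cut of capacity less than $\theta$ that separates them. Such a cut splits no class. For $i\in[p]$, consider the $p$ cuts chosen for $C_i$, and let $S_i$ be the intersection of their sides containing $C_i$. The sets $S_i$ are disjoint subsets of $W$. Each contains $C_i$, avoids the other listed classes, and has $\capa_g(S_i)\le p\theta$.

Starting from $y$, move $S_1,\ldots,S_p$ to $\one_a$ one after another, and call the result $y^*$. Then (ii) holds. At step $i$, apply Lemma \ref{lem:exchange} with $U=V$, the set $S_i$, the current embedding, the constant embedding $\one_a$, and the function $g$. The constant embedding has cost $0$, and the embedding $z'$ of that lemma induces $x^i$. So step $i$ lowers the cost by at least $F_V(x^i)-2p\theta$. Summing over $i$ gives (iii).
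\end{proof}

For each group that receives label $a$ under $y$, choose one of its terminals with that label. Call the segments containing a chosen terminal \emph{protected}. There are at most $k$ of them.

We choose kept islands $\tilde x^1,\ldots,\tilde x^p$ in order. At step $i$, we \emph{forbid} the protected segments, the support of the labeling of $y^*$, the supports of $x^{i+1},\ldots,x^p$, and the supports of $\tilde x^1,\ldots,\tilde x^{i-1}$. At most $L'$ segments are forbidden. The support of $x^i$ contains none of them. This follows from Claim \ref{claim:detach} and the fact that this support was itself forbidden at all earlier steps.

If $x^i$ was kept, put $\tilde x^i:=x^i$. Otherwise, $DL'+1$ islands with the signature of $x^i$ were kept, each of value at most $F_V(x^i)$. At most $DL'$ islands have a forbidden segment in their support. Let $\tilde x^i$ be one of those kept islands that has none.

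Using Lemma \ref{lem:cost}(iii), combine $y^*$ successively with embeddings that attain $F_V(\tilde x^1),\ldots,F_V(\tilde x^p)$. The resulting embedding $z$ satisfies
\[
\cost(z)\le\cost(y^*)+\sum_iF_V(\tilde x^i)\le\cost(y)+2h^2\theta\le2.
\]
The supports involved are disjoint. So $z$ agrees with $\tilde x^i$ on the support of $\tilde x^i$, and with $y^*$ on all remaining terminals. In particular, it has the labels of $y$ outside $W$.

Each group retains every label that it had under $y$. For labels other than $a$, this is because $x^i$ and $\tilde x^i$ have the same signature. For $a$, it is because the chosen terminals keep their labels. Thus $z$ is feasible. Its labeling of $T\cap W$ is simple, is constant on segments, and has support in $\mathcal Z$, so it belongs to the output. This proves Lemma \ref{lem:generate}.\qed

\section{Reduction to threaded instances}\label{sec:reduction}

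We now construct the thread, using two classical results. \emph{Splitting off} two edges $uv$ and $vu'$ at $v$ means replacing them by $uu'$, which is discarded if it is a loop.

\begin{lemma}[\cite{Lov}]\label{lem:split}
In a multigraph with all degrees even, every non-isolated vertex $v$ has two incident edges whose splitting off preserves the edge-connectivity between every two vertices other than $v$.
\end{lemma}

\begin{lemma}[\cite{NW,Tut}]\label{lem:pack}
A $2s$-edge-connected multigraph has $s$ edge-disjoint spanning trees.
\end{lemma}

The edges in Lemma \ref{lem:split} can be found in polynomial time by trying all pairs, and the trees in Lemma \ref{lem:pack} by matroid union.

Edges of weight zero can be deleted for free. If this meets all requirements, then we are done. So we assume that all weights and $\OPT$ are positive.

\begin{theorem}\label{thm:reduction}
Let $I$ be an instance, let $1/\epsilon\ge4$ be an integer, and put $h:=16\rho k/\epsilon^2$. In time $(nh)^{O(1)}$, one can compute a list of pairs $(I',\nu)$ with the following properties.
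\begin{enumerate}[(i)]
\item Each $I'$ is $h$-threaded and has rank at most $r$ and total requirement at most $k$. If $I$ has a single group containing every vertex, then so does $I'$.
\item Every solution of $I'$ of weight $Z$ yields, in polynomial time, a solution of $I$ of weight at most $\nu(Z+\epsilon)$.
\item Some pair satisfies $\OPT(I)\le\nu\le2\,\OPT(I)$ and $\LP(I')\le\OPT(I)/\nu+2\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m:=|E|$, $\lambda:=\epsilon/k$ and $N:=mh$. Both $\lambda$ and $2/h$ are multiples of $1/N$. Try every $\nu=2^iw(e)$ with $e\in E$ and $0\le i\le\lceil\log_2m\rceil$. Taking $e$ to be the heaviest edge of an optimum solution shows that some guess lies in $[\OPT(I),2\,\OPT(I)]$; call such a guess correct. For each guess, divide all weights by $\nu$ and perform the following steps. The symbols $\omega$, $b$ and $T$ always refer to the current instance.
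\begin{enumerate}
\item Contract every edge of weight greater than $1$. Abandon the guess if some $T_i$ now has fewer than $k_i$ vertices.
\item Suppose that some $T_i$ meets fewer than $k_i$ components, and that a set $S$ with $b(S)<\lambda$ separates two vertices of $T_i$ lying in one component. Then delete all edges crossing $S$. Repeat this as long as possible. Each round increases the number of components met by the group concerned, so there are fewer than $k$ rounds. The deleted weight is at most $k\lambda=\epsilon$.
\item Drop the groups whose requirements are met, and abandon the guess if none remains. The components divide the remaining groups into fewer than $k$ pieces in total. Every set $S$ that splits a piece has $b(S)\ge\lambda$. Round all weights up to multiples of $1/N$.
\item Form a multigraph $H$ with $2N\omega(uv)$ copies of each pair $uv$. Choose one terminal from each piece, and add $2N\lambda$ copies of each edge of a path through the chosen terminals. All degrees in $H$ are even, and every two terminals are $2N\lambda$-edge-connected. Use Lemma \ref{lem:split} repeatedly to isolate all non-terminals, and remove them. By Lemma \ref{lem:pack}, the resulting multigraph on $T$ has $N\lambda$ edge-disjoint spanning trees.
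\item For each of these trees, order $T$ by a preorder traversal. Add the corresponding thread, with edge weights $2/h$, to the instance from step 3, and remove the components without terminals. Output this instance together with $\nu$.
\end{enumerate}
The run-time and (i) are immediate. For (ii), take the non-thread edges of a solution of $I'$ together with the edges deleted in step 2. Removing the thread merges no components, and step 2 already satisfies the dropped groups.

For (iii), consider a correct guess. An optimum solution uses no contracted edge, so the guess survives step 1. It survives step 3 because $\epsilon\nu<\OPT(I)$. Rounding adds at most $m/N\le\epsilon$ to the weight of any edge set. By Observation \ref{obs:relax}, the instance after step 3 therefore has a feasible embedding $y$ into the corners with
\[
\cost(y)\le\OPT(I)/\nu+\epsilon\le1+\epsilon.
\]
At most $2N(\rho(1+\epsilon)+k\lambda)\le4N\rho$ edges of $H$ have ends with different labels under $y$. Splitting off does not increase this number. So one of the trees has at most $4\rho/\lambda$ such edges. The tree paths between successive vertices of a preorder traversal use each edge at most twice. Hence $y$ has at most $8\rho/\lambda$ switches on the corresponding thread. They add at most $(8\rho k/\epsilon)(2/h)=\epsilon$ to its cost, which proves (iii).
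\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:threshold} and \ref{thm:hyper}}\label{sec:proofs}

The three proofs begin in the same way. Choose $\epsilon'=\Theta(\epsilon)$ such that $\epsilon'\le\epsilon/16$ and $1/\epsilon'$ is an integer. Apply Theorem \ref{thm:reduction} with $\epsilon'$, and run the algorithm of Theorem \ref{thm:DP} on every resulting instance. This takes time $2^{(kr/\epsilon)^{O(1)}}n^{O(1)}$. Among the returned embeddings, choose $y$, with its pair $(I',\nu)$, so as to minimize
\[
Z^*:=\nu\,(\cost(y)+\epsilon').
\]
For the pair in Theorem \ref{thm:reduction}(iii), the value of $\LP$ is at most $1+2\epsilon'\le2-1/h$. So the guarantee of Theorem \ref{thm:DP} applies to that pair. Using $1/h\le\epsilon'$ and the fact that its scale is at most $2\,\OPT$, we obtain
\begin{equation}\label{eq:final}
Z^*\le\OPT+4\epsilon'\cdot2\,\OPT\le(1+\epsilon/2)\,\OPT.
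\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $r=2$. In $I'$, merge the terminals of each label into one vertex, and add an isolated vertex for each unused label. Then $y$ is a CKR solution of the resulting instance of \mwc. The rounding returns a multiway cut of expected weight at most $\alpha\,\cost(y)$. This cut separates every two terminals of $I'$ with different labels, so it is a solution of $I'$. By Theorem \ref{thm:reduction}(ii) and $\alpha\ge1$, it yields a solution of the input instance of expected weight at most $\alpha Z^*$. Now apply \eqref{eq:final}. The last statement follows by using the $1.2787$-rounding of \cite{BHPZ} and rescaling $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
By the definition of $\alpha_k$, the instance of \mwc in the previous proof has a multiway cut of weight at most $\alpha_k\cost(y)$. Hence $\OPT\le\alpha_kZ^*$. Put $Z:=Z^*/(1+\epsilon/2)$. By \eqref{eq:final} and $\alpha_k\le2$, we have $Z\le\OPT\le(\alpha_k+\epsilon)Z$. The hardness statement is the result of \cite{MNRS} quoted in Section \ref{sec:intro}, because \mwc is the case $|T|=k$.
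\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Take a single group $T_1=V$ with requirement $k$. Every vertex of $I'$ is then a terminal, so $y$ partitions the vertices of $I'$ into $k$ non-empty parts. The hyperedges meeting more than one part form a solution of $I'$ of weight exactly $\cost(y)$. Theorem \ref{thm:reduction}(ii) and \eqref{eq:final} complete the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that, in fixed-parameter time, the choice of terminals costs only a factor $1+\epsilon$ beyond the loss in rounding the CKR relaxation. Under the Unique Games Conjecture, this determines how well the optimum values of \skc and \rqc can be approximated in such time. For finding a cut, our ratio is that of the rounding used, and any better rounding for \mwc carries over.

Two questions remain. First, our dependence on the parameters is $2^{(k/\epsilon)^{O(1)}}$, while $(k/\epsilon)^{O(k)}$ suffices for \mkc \cite{LSS}. The exponential dependence on $1/\epsilon$ enters through both the number of switches and Lemma \ref{lem:spread}. Can it be made polynomial for each fixed $k$? Second, the DP compares labelings by values that it computes exactly, which is why it works with the relaxation. Is there a reduction that uses an arbitrary approximation algorithm for \mwc as a black box?

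\end{document}
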